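# The heights of general high-order rogue waves of the (1+1)-dimensional Yajima–Oikawa system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The range of values of the rational rogue waves of the Yajima–Oikawa (YO) system is determined for every order and over all free parameters. The pairs $(|S|^2,L)$ attained up to order $N$ form a compact convex set with an explicit description. As $N\to\infty$, the largest short-wave amplitude grows like $N^{3/4}$, in contrast with the linear law $2N+1$ of the nonlinear Schrödinger equation. The depth of the long wave grows like $N$. After rescaling, the whole set of values converges to a limit that does not depend on the carrier wavenumber. The elevation of the long wave obeys a sharp bound independent of the order. For the symmetric rogue wave, the leading constants at the centre are found in closed form.

## 1. Introduction

The height of a rogue wave relative to its background is its most basic characteristic. For the nonlinear Schrödinger (NLS) equation, the fully superposed rogue wave of order $N$ has height $2N+1$. This was observed at low orders in [1] and proved in [2]. Sharp bounds that are additive in the spectral data hold for finite-gap solutions [3,4], and linear growth in $N$ also occurs for the vector NLS equation [5]. The same linear scaling underlies the rogue waves of infinite order [6,7].

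Much less is known for the resonance of a short wave $S$ with a long wave $L$, described by the YO system [8]
$$
iS_t-S_{xx}+SL=0,\qquad L_t=-4(|S|^2)_x. \tag{1}
$$
Its first-order rogue waves were found in [9,10]. Chen, Chen, Feng, Maruno and Ohta [11] constructed nonsingular rogue waves of every order and computed their extreme values for $N=1$. Later work treats two-component extensions [12], again with peak values at first order, and rogue wave patterns for large parameters [13]. To our knowledge, neither the maximal height at general order nor its rate of growth has been determined. The present paper does this for the entire family of [11].

Several tools are classical. These are wave functions defined by finitely many linear conditions [14], trace formulas obtained from Herglotz functions [15], the periodization of functions of exponential type [16], and the use of normal families to obtain entire scaling limits [17]. The new step is to turn the height problem into a linear problem on a convex set, and to control that set through a relation between the three sheets of the spectral curve.

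Section 2 derives the height law, which is stated in Theorem 2.7. Section 3 evaluates the symmetric rogue wave at its centre and bounds the universal constants. Section 4 summarizes the results and the questions left open.

## 2. Derivation of the height law

Fix $\alpha>-\frac32 2^{1/3}$ and $h\in\mathbb R$. Write $\phi^\#(k)=\overline{\phi(\bar k)}$. Constants $C$ never depend on $N$. Put
$$
Q(k)=k^2-\frac{2}{k-\alpha}.
$$
The critical points of $Q$ solve $k(k-\alpha)^2=-1$. One of them, $k_*<\alpha$, is real. The others are $k_0$ and $\bar k_0$, with $\operatorname{Im}k_0>0$. Set
$$
\lambda_*=Q(k_*)>0,\qquad \lambda_0=Q(k_0),\qquad \gamma=\operatorname{Im}\lambda_0,\qquad \Omega=2\gamma N .
$$
Near $k_0$ we use the coordinate $z$ defined by $z^2=Q-\lambda_0$.

Let $g$ be a germ at $k_0$ with a pole of exact order $2N$. Put $\Theta=e^{i(kx+k^2t)}$ and $g_j=(Q-\lambda_0)^j\Theta g$. Theorem 2.3 of [11] states that (1) is solved by
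$$
S=e^{i[\alpha x+(h+\alpha^2)t]}\frac{\tau_1}{\tau_0},\qquad L=h-2\partial_x^2\log\tau_0, \tag{2}
$$
$$
\tau_n=\det_{0\le i,j<N}\ \operatorname*{Res}_{k=k_0}\operatorname*{Res}_{l=\bar k_0}\frac{g_i(k)g_j^\#(l)}{k-l}\Big(\frac{k-\alpha}{l-\alpha}\Big)^n .
$$
These are the *rogue waves of order $N$*. The plane wave has order $0$.

To match the notation of [11], put $p=ik$ and $q=-il$. The operator $A^{(0)}_{2N-1}$ there is an arbitrary functional $\phi\mapsto\operatorname{Res}_{k_0}g\phi$. By the commutation relation in the proof of its Lemma 2.2, the other rows arise from multiplying $g$ by powers of $\lambda_0-Q$. The other sign of $\zeta_r$ in [11] gives the images of (2) under $(x,t,S)\mapsto(-x,-t,\bar S)$, which have the same values of $(|S|,L)$.

The derivation has four steps. We first identify the values of (2) with linear functionals on a convex set of rational functions. We then derive a trace formula and an inequality for these functions. Next we show that their scaling limits are entire of exponential type. Lastly we show that every such entire function obeying the inequality is approximated by rogue waves.

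### 2.1. Squared wave functions and the set of values

Let $\mathcal R_N$ be the set of rational functions $R$ such that:

* $R\ge0$ on $\mathbb R$ and $R(\infty)=1$;
* the only poles of $R$ are at $k_0$ and $\bar k_0$, of order at most $2N$;
* $\operatorname{Res}_{k_0}Q^jR=0$ for all $j\ge0$.

The last condition says that $R\,dk/dz$ contains no odd negative power of $z$. Hence the pole order is even. The case $j=0$ gives $R=1+O(k^{-2})$. Define
$$
\ell(R)=2\lim_{k\to\infty}k^2(R-1),\qquad K_N=\{(R(\alpha),\ell(R)):R\in\mathcal R_N\}.
$$

**Lemma 2.1.** *The set $K_N$ is compact and convex. It is exactly the set of values of $(|S|^2,L-h)$ taken by rogue waves of order at most $N$. The values taken at order exactly $N$ are dense in it.*

*Proof.* Fix a rogue wave and a point $(x,t)$. Let $e_j$ be the principal part of $g_j$. The matrix of $\tau_0$ is
$$
M_{ij}=\operatorname{Res}_{k_0}g_ie_j^\#=\frac1{2\pi i}\int_{\mathbb R}e_i\bar e_j\,dk .
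$$
The $e_j$ with $j<N$ have distinct pole orders, so $iM$ is positive definite. Put $\mathbf u_j=\operatorname{Res}g_j$, $\mathbf v_j=\operatorname{Res}kg_j$ and
$$
\psi=1-\sum_j(M^{-1}\mathbf u)_j\,e_j^\# .
$$
This is the unique rational function with $\psi(\infty)=1$ and no pole other than $\bar k_0$ such that:

* **(a)** $\operatorname{Res}_{k_0}Q^j\Theta g\psi=0$ for all $j\ge0$;
* **(b)** $\psi^\#-P(Q)\Theta g$ is holomorphic at $k_0$ for some polynomial $P$.

By (a) and (b), $R=\psi\psi^\#$ belongs to $\mathcal R_N$.

The matrix of $\tau_1$ is $M_{ij}-\mathbf u_ie_j^\#(\alpha)$. Thus $\tau_1/\tau_0=\psi(\alpha)$ and $|S|^2=R(\alpha)$.

Next write $\psi=1+w_1/k+w_2/k^2+\cdots$. Here $w_1=-\mathbf u^\dagger M^{-1}\mathbf u$ is purely imaginary and $w_2=-\mathbf v^\dagger M^{-1}\mathbf u$. Since $M_x=i\mathbf u\mathbf u^\dagger$ and $M_{xx}=\mathbf u\mathbf v^\dagger-\mathbf v\mathbf u^\dagger$,
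$$
\partial_x^2\log\tau_0=-(w_2+\bar w_2+|w_1|^2)=-\tfrac12\ell(R).
$$
Hence $L-h=\ell(R)$.

Conversely, let $R\in\mathcal R_N$ have poles of exact order $2n>0$. Its numerator is nonnegative on $\mathbb R$, so $R=\psi\psi^\#$ with $\psi=P/(k-\bar k_0)^{2n}$ and $P$ monic of degree $2n$. Take $g=\psi^\#$. Then (a) and (b) hold at $x=t=0$, so $R$ comes from a rogue wave of order $n$.

The set $\mathcal R_N$ is closed and convex in a finite-dimensional space, and $\int_{\mathbb R}(R-1)\,dk=0$ on it. If it were unbounded, it would contain a ray. The direction of that ray would be a nonzero nonnegative function with zero integral, which is impossible.

Finally, let $\Pi$ be the principal part of $z^{-2N}dz/dk$. For small $\varepsilon>0$, the function $1+\varepsilon(\Pi+\Pi^\#)$ lies in $\mathcal R_N$ and has exact pole order $2N$. Convex combinations with it give the density statement. ∎

### 2.2. Trace formula for the long wave

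For $\operatorname{Im}\lambda>0$ the equation $Q(k)=\lambda$ has no real root. As $\lambda\to i\infty$, its roots behave like $\pm\sqrt\lambda$ and $\alpha-2/\lambda$. Therefore exactly one root $k_1$ lies in the lower half-plane, and two roots $k_2,k_3$ lie in the upper one. This forces $\gamma>0$, since $k_0$ is a double root and a real cubic has no nonreal double root.

We label the boundary values of the roots so that
$$
k_1<k_*<k_2<\alpha<k_3\quad(\lambda>\lambda_*),\qquad k_2=\bar k_1,\ \ k_3>\alpha\quad(\lambda<\lambda_*).
$$
By reflection, $k_1$ is analytic on $\mathbb C\setminus(-\infty,\lambda_*]$. It is a simple root there, so it avoids $k_0$ and $\bar k_0$.

For $R\in\mathcal R_N$ put $r_j=R(k_j)/Q'(k_j)$. The differential $R\,dk/(Q-\lambda)$ has no residue at $k_0$, $\bar k_0$, $\alpha$ or $\infty$. Hence
$$
r_1+r_2+r_3=0. \tag{3}
$$
Moreover $r_3\ge0$ for all real $\lambda$, and $r_2\ge0$ for $\lambda>\lambda_*$.

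Introduce $s=1/(\lambda-\lambda_*)$ and $\mathbb D=\mathbb C\setminus(-\infty,0]$. Define
$$
G(s)=-2s^{-1/2}r_1\quad(s\in\mathbb D),\qquad F(s)=\frac1{2s^2}\begin{cases}r_2,&s>0,\\ r_3,&s<0.\end{cases}
$$
Choose $\delta>0$ so that the disc $|s|<\delta$ omits the images of $\lambda_0$ and $\bar\lambda_0$. In this disc one root $k(s)=\alpha-2s+\cdots$ is analytic, and $F=-\frac12R(k(s))k'(s)$. Thus $F$ is analytic in the disc, and $F(0)=R(\alpha)$.

For a continuous function $f\ge0$ on $\mathbb R$, set
$$
\mathcal Sf(s)=\frac{2s}{\pi}\int_0^\infty\frac{y^{1/2}f(-y)}{s+y}\,dy,\qquad \Lambda(f)=\frac4\pi\int_0^\infty y^{-1/2}f(-y)\,dy .
$$
Call $f$ *admissible* if
$$
4s^{3/2}f(s)+\mathcal Sf(s)\le1\qquad\text{for all }s>0. \tag{4}
$$
The scaling $f\mapsto c^{3/2}f(c\,\cdot)$ preserves admissibility and multiplies $\Lambda$ by $c$. Letting $s\to\infty$ in (4) gives
$$
\int_0^\infty y^{1/2}f(-y)\,dy\le\frac\pi2 . \tag{5}
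$$
Consequently $1-\mathcal Sf$ is an average of the functions $y/(s+y)$, $0<y\le\infty$. It has no zero in $\mathbb D$ and its argument lies in $(-\pi,\pi)$. Its imaginary part is nonpositive for $\operatorname{Im}s>0$, and
$$
|1-\mathcal Sf(s)|\le\frac{|s|}{|\operatorname{Im}s|},\qquad 0<1-\mathcal Sf(s)\le1\quad(s>0). \tag{6}
$$

**Lemma 2.2.** *For every $R\in\mathcal R_N$, the function $F$ is admissible, $G=1-\mathcal SF$, and*
$$
\lambda_*-\ell(R)=\Lambda(F)=\frac2\pi\int_\alpha^{k^\dagger}\sqrt{\lambda_*-Q(k)}\;R(k)\,dk>0,\qquad k^\dagger=k_3(\lambda_*). \tag{7}
$$

*Proof.* Regard $G$ as a function of $m=\lambda-\lambda_*\in\mathbb D$. It is bounded near $m=0$, because $|Q'(k_1)|\asymp|m|^{1/2}$ there. At infinity, $k_1=-\sqrt\lambda+O(1/\lambda)$ gives
$$
G=1+\frac{\ell(R)-\lambda_*}{2m}+O(|m|^{-3/2}).
$$
On the upper side of the cut, (3) reads $2\operatorname{Re}r_1=-r_3$, so $\operatorname{Im}G=|m|^{1/2}r_3$. Cauchy's formula yields
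$$
G=1-\frac1\pi\int_{-\infty}^{\lambda_*}\frac{\sqrt{\lambda_*-\mu}\;r_3(\mu)}{\lambda-\mu}\,d\mu .
$$
The substitution $\mu=\lambda_*-1/y$ gives $G=1-\mathcal SF$. Comparing the coefficients of $1/m$ as $m\to+\infty$ gives (7).

For $s>0$, relation (3) gives
$$
G-4s^{3/2}F=2s^{-1/2}r_3\ge0, \tag{8}
$$
which is (4). ∎

### 2.3. Growth estimate and compactness

Let $\mathcal F$ be the class of admissible entire functions of exponential type at most $1$. This class does not depend on $\alpha$.

We use the following *circle estimate*. If $\phi$ is analytic in $|\sigma|\le\rho$ and $|\phi|\le C|\operatorname{Im}\sigma|^{-n}$ on the boundary, then $|(\rho^2-\sigma^2)^n\phi|\le C(2\rho)^n$ inside. Indeed, $|\rho^2-\sigma^2|=2\rho|\operatorname{Im}\sigma|$ on the boundary.

**Lemma 2.3.** *Let $R_N\in\mathcal R_N$, let $F_N$ be the associated functions, and put $f_N(\sigma)=\Omega^{-3/2}F_N(\sigma/\Omega)$. Every subsequence has a further subsequence along which $f_N$ converges locally uniformly in $\mathbb C$ to some $f\in\mathcal F$. Along it, $\Lambda(f_N)\to\Lambda(f)$ and $\mathcal Sf_N\to\mathcal Sf$ in $\mathbb D$.*

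*Proof.* For $\operatorname{Im}\lambda>0$ put
$$
\Delta=\frac{r_2-r_3}{r_1},\qquad b=\frac{\lambda-\lambda_0}{\lambda-\bar\lambda_0}.
$$
Since $G$ has no zeros, neither has $r_1$. Hence $\Delta^2$ is single-valued and analytic apart from $\lambda_0$. Its pole there has order at most $2N+1$, because $R/Q'=O(z^{-2N-1})$.

On the real axis $|\Delta|\le3$. For $\lambda>\lambda_*$ this follows from (3) and $r_2,r_3\ge0$. For $\lambda<\lambda_*$ it follows from $|r_2|=|r_1|$ and $|r_3|\le2|r_1|$. The function $\Delta$ is algebraic, so its Puiseux expansions show that it is bounded near every boundary point, including $\infty$. The maximum principle for $b^{2N+1}\Delta^2$ gives
$$
|\Delta|\le3|b|^{-N-1/2}. \tag{9}
$$

For $|s|<\delta$ and $\operatorname{Im}s<0$, one of $r_2,r_3$ equals $2s^2F$. Therefore
$$
\Delta=\pm\Big(1-\frac{8s^{3/2}F}{G}\Big). \tag{10}
$$
Also
$$
|b|^{-2}=1+\frac{4\gamma|\operatorname{Im}s|}{|1+(\lambda_*-\lambda_0)s|^2}.
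$$
With $s=\sigma/\Omega$, this shows that $|b|^{-N-1/2}\to e^{|\operatorname{Im}\sigma|}$ uniformly for bounded $\sigma$. From (6), (9), (10) and reflection we obtain
$$
|f_N(\sigma)|\le(1+o(1))\frac{e^{|\operatorname{Im}\sigma|}}{2|\sigma|^{1/2}|\operatorname{Im}\sigma|}.
$$
The circle estimate now gives $|(\rho^2-\sigma^2)f_N|\le(1+o(1))\rho^{1/2}e^\rho$ for $|\sigma|\le\rho$. Thus the family is normal. Taking $\rho=|\sigma|+1$ shows that each limit is entire of type at most $1$.

By (5), $\int_Y^\infty y^{-1/2}f_N(-y)\,dy\le\pi/(2Y)$ uniformly in $N$. This proves the convergence of $\Lambda$ and $\mathcal S$, and (4) passes to the limit. ∎

### 2.4. Construction of nearly extremal rogue waves

Let $\mathcal W$ be the space of real continuous functions $w$ on $\mathbb R$ for which $|\lambda-\lambda_0|^2w$ has opposite finite limits at $\pm\infty$. Its norm is $\|w\|=\sup|\lambda-\lambda_0|^2|w|$. For real $\kappa\ne k_*$ define $R_w=1+H_w-J_w$, where
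$$
H_w(\kappa)=\begin{cases}0,&\kappa<k_*,\\ -w(Q)Q',&k_*<\kappa<\alpha,\\ w(Q)Q',&\kappa>\alpha,\end{cases}\qquad
J_w(\kappa)=\frac1\pi\int_{-\infty}^{\lambda_*}\frac{w(\mu)\operatorname{Im}k_2(\mu)}{|\kappa-k_2(\mu)|^2}\,d\mu .
$$
Since $Q'\sim Q^2/2$ at $\alpha$, the function $H_w$ extends continuously to $\alpha$.

The local expansions of the roots give
$$
\operatorname{Im}k_2(\mu)\asymp\sqrt{\lambda_*-\mu}\quad(\mu<\lambda_*),\qquad k_2(\mu)=i\sqrt{\lambda_*-\mu}+o(1)\quad(\mu\to-\infty). \tag{11}
$$
Together with $|Q'|\le C|Q-\lambda_0|^2$ on $\mathbb R$, this gives $\sup|R_w-1|\le C\|w\|$.

**Lemma 2.4.** *Let $w=P(\lambda)/|\lambda-\lambda_0|^{2N+1}$, where $P$ is real of degree at most $2N-1$. If $R_w\ge0$, then $R_w\in\mathcal R_N$. As $N$ varies, functions $w$ of this form are dense in $\mathcal W$.*

*Proof.* The sheets $k_2,k_3$ form a double cover of the upper half-plane, branched only at $\lambda_0$. On this cover $\omega=\sqrt{(Q-\lambda_0)(Q-\bar\lambda_0)}$ is single-valued and odd in $z$. Choose its sign so that, for real $\lambda$, it equals $|\lambda-\lambda_0|$ at $k_3$ and $-|\lambda-\lambda_0|$ at $k_2$.

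Let $\Pi$ be the principal part at $k_0$ of $P(Q)Q'\omega^{-2N-1}$. Its pole has order at most $2N$, and it satisfies the residue conditions because $\omega$ is odd. For $\operatorname{Im}\kappa<0$, the residue theorem gives
$$
\Pi(\kappa)=\frac1{2\pi i}\int_{\mathbb R}w(\lambda)\Big(\frac1{\kappa-k_3}-\frac1{\kappa-k_2}\Big)d\lambda .
$$
Take twice the real part and let $\kappa$ tend to the real axis. The real roots contribute the Poisson integral of $H_w$, and the nonreal root contributes $-J_w$. Hence $R_w=1+\Pi+\Pi^\#$, which proves the first claim.

With $\lambda=\operatorname{Re}\lambda_0+\gamma\tan\varphi$, the functions $|\lambda-\lambda_0|^2w$ are exactly the real trigonometric polynomials in $\varphi$ with odd harmonics. Density follows from Fejér's theorem. ∎

**Lemma 2.5.** *Let $f\in\mathcal F$ satisfy $f(\sigma)=O(\sigma^{-2})$ on $\mathbb R$, and suppose the left side of (4) is at most $1-\varepsilon$ for some $\varepsilon>0$. For all large $N$ there is $R_N\in\mathcal R_N$ with*
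$$
R_N(\alpha)=\Omega^{3/2}f(0)+O(1),\qquad \ell(R_N)=-\Omega\big(\Lambda(f)+o(1)\big).
$$

*Proof.* By the Paley–Wiener theorem, the Fourier transform of $f$ vanishes outside $(-1,1)$. Therefore
$$
T_N(\theta)=\sum_{n\in\mathbb Z}f\big(N(\theta+2\pi n)\big)
$$
is a nonnegative trigonometric polynomial of degree less than $N$. For $|\theta|\le\pi$,
$$
T_N(\theta)=f(N\theta)+O(N^{-2})\le\frac{C}{1+N^2\theta^2}.
$$
For real $\lambda$ define $\theta\in(-\pi,\pi]$ by $e^{i\theta}=1/b$, and put
$$
w_N=2\Omega^{3/2}\,\frac{\lambda_*-\lambda}{|\lambda-\lambda_0|^3}\,T_N(\theta),\qquad R_N=R_{w_N}.
$$
The function $w_N$ has the form required in Lemma 2.4.

Write $|w_N|=2\Omega^{3/2}s^2\phi_N(\sigma)$ with $\sigma=\Omega s$. Then $\phi_N=\varrho^3T_N$, where $\varrho=|\lambda-\lambda_*|/|\lambda-\lambda_0|$ is bounded. We have $\theta=2\gamma s+O(s^2)$ and $|\sin(\theta/2)|=\gamma\varrho|s|$, so $N|\theta|\ge\varrho|\sigma|$. It follows that
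$$
\phi_N\to f\ \text{ locally uniformly on }\mathbb R,\qquad 0\le\phi_N(\sigma)\le\frac{C}{1+\sigma^2}. \tag{12}
$$
In particular $|w_N|\le C\Omega^{-1/2}$.

Suppose that $R_N(\kappa_N)<0$ along a subsequence. We may assume that $\kappa_N$ converges in $[-\infty,\infty]$ and that $\Omega/\kappa_N^2\to\sigma\in[0,\infty]$. Substituting $\mu=\lambda_*-\Omega/y$ gives
$$
J_{w_N}(\kappa_N)=\frac2\pi\int_0^\infty\phi_N(-y)\,\frac{\Omega^{1/2}\operatorname{Im}k_2}{|\kappa_N-k_2|^2}\,dy .
$$
By (11), the fraction is at most $Cy^{1/2}$ and tends to $y^{1/2}\sigma/(\sigma+y)$. Hence $J_{w_N}(\kappa_N)\to\mathcal Sf(\sigma)$. Values at $\sigma=0,\infty$ are understood as limits.

For $H_{w_N}(\kappa_N)$ there are three cases:

* It is nonnegative if $\kappa_N\le k^\dagger$.
* It tends to $0$ if $\kappa_N>k^\dagger$ stays bounded, because $|w_N|\le C\Omega^{-1/2}$.
* It tends to $-4\sigma^{3/2}f(\sigma)$ if $\kappa_N\to+\infty$, by (12) and $Q'\sim2s^{-1/2}$.

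In all cases
$$
\liminf R_N(\kappa_N)\ge1-4\sigma^{3/2}f(\sigma)-\mathcal Sf(\sigma)\ge\varepsilon .
$$
This is a contradiction, so $R_N\in\mathcal R_N$ for large $N$.

Finally, $H_{w_N}(\alpha)=\Omega^{3/2}T_N(0)$ and $J_{w_N}=O(1)$, which gives $R_N(\alpha)$. Letting $\kappa\to-\infty$ gives
$$
-\ell(R_N)=\frac2\pi\int_{-\infty}^{\lambda_*}w_N\operatorname{Im}k_2\,d\mu=\frac4\pi\int_0^\infty\phi_N(-y)\,\Omega^{1/2}\operatorname{Im}k_2\,dy .
$$
By (11) and (12), this equals $\Omega(\Lambda(f)+o(1))$. ∎

**Lemma 2.6.** *The point $(0,\lambda_*)$ lies in the closure of $\bigcup_NK_N$.*

*Proof.* Let $I=(k_*,k^\dagger)$ and $I_+=(\alpha,k^\dagger)$. The map $Q$ sends $I\setminus\{\alpha\}$ bijectively onto $\mathbb R\setminus\{\lambda_*\}$. Hence every $H\in C_c(I)$ is the restriction of $H_w$ for some $w\in\mathcal W$, and
$$
J_w(\kappa)=\int_{I_+}p(\kappa,\kappa')H(\kappa')\,d\kappa' .
$$
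Here $p(\cdot,\kappa')$ is the Poisson kernel with pole $k_2(Q(\kappa'))$. This pole is nonreal, and it tends to $\infty$ and $k_*$ at the two ends of $I_+$. Thus $p$ is bounded on $I_+\times I_+$, and $\int_{I_+}p\,d\kappa\le q<1$ uniformly in $\kappa'$.

Take $\chi\in C_c(I)$ with $0\le\chi\le1$ and $\chi(\alpha)=1$. A Neumann series in $L^1(I_+)$ solves
$$
H=-\chi\,(1-J_w).
$$
The solution satisfies $H\le0$, and $-C\le J_w\le0$ on $I_+$ with $C$ independent of $\chi$. The same formula extends $H$ to an element of $C_c(I)$.

The corresponding $w$ is nonpositive for $\lambda<\lambda_*$ and nonnegative for $\lambda>\lambda_*$. Hence $R_w\ge1$ outside $I$, while $R_w=(1-\chi)(1-J_w)\ge0$ on $I$.

Now $R_{(1-\varepsilon)w}=\varepsilon+(1-\varepsilon)R_w$. Approximating $(1-\varepsilon)w$ by Lemma 2.4 gives some $R\in\bigcup_N\mathcal R_N$ with $R\le2\varepsilon+R_w$. Then $R(\alpha)\le2\varepsilon$, and $R\le2\varepsilon+C(1-\chi)$ on $I_+$. Let $\varepsilon\to0$ and $\chi\uparrow1$, and apply (7). ∎

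These lemmas combine into the main theorem. Define the universal objects
$$
K_\infty=\{(f(0),\Lambda(f)):f\in\mathcal F\},\qquad c_S=\sup_{\mathcal F}f(0),\qquad c_L=\sup_{\mathcal F}\Lambda(f).
$$

**Theorem 2.7.** *Fix $\alpha>-\frac322^{1/3}$, and let $\Omega=2\gamma N$.*

1. *The values of $(|S|^2,L-h)$ over all rogue waves of order at most $N$ form the compact convex set $K_N$.*
2. *The corresponding sets of values of $\big(|S|^2/\Omega^{3/2},\,(h-L)/\Omega\big)$ converge in the Hausdorff metric to the compact convex set $K_\infty$. In particular, with suprema over $(x,t)$ and all rogue waves of order exactly $N$,*
$$
\sup|S|\sim c_S^{1/2}\,(2\gamma N)^{3/4},\qquad \sup(h-L)\sim c_L\,(2\gamma N),\qquad 0<c_S,\,c_L<\infty .
$$
3. *Every rogue wave of every order satisfies $L<h+\lambda_*$. The closure of $\bigcup_NK_N$ is $[0,\infty)\times(-\infty,\lambda_*]$, so this bound is sharp.*

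*Proof.* Part 1 is Lemma 2.1.

For part 2, Lemmas 2.2 and 2.3 show that the rescaled sets are uniformly bounded and that all their limit points lie in $K_\infty$.

Conversely, let $f\in\mathcal F$. By (4) and (5), $f$ is integrable on $\mathbb R$. Being of exponential type, it is also bounded there. With $c=1-2\varepsilon$, the function
$$
f_\varepsilon(\sigma)=(1-\varepsilon)\,c^{3/2}f(c\sigma)\Big(\frac{\sin\varepsilon\sigma}{\varepsilon\sigma}\Big)^2
$$
satisfies the hypotheses of Lemma 2.5. Moreover $(f_\varepsilon(0),\Lambda(f_\varepsilon))\to(f(0),\Lambda(f))$ as $\varepsilon\to0$. So the distance from each point of $K_\infty$ to the rescaled sets tends to zero. This proves the compactness of $K_\infty$ and the Hausdorff convergence. The density statement of Lemma 2.1 transfers the suprema to order exactly $N$.

Small multiples of $\sigma^{-2}\sin^2(\sigma/2)$ and of $\sigma^{-2}\sin^4(\sigma/4)$ satisfy the hypotheses of Lemma 2.5. The first shows that $c_S,c_L>0$.

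The bound in part 3 is (7). The closure of $\bigcup_NK_N$ is convex, and it contains $(0,\lambda_*)$ by Lemma 2.6. Lemma 2.5, applied to the two functions just named, shows that it has the recession directions $(1,0)$ and $(0,-1)$. It is therefore the whole quadrant. ∎

## 3. Heights of the symmetric rogue wave solutions

We now single out one explicit solution of each order. Put $\beta=(k-\bar k_0)/(k-k_0)$ and $z'=dz/dk$. The *symmetric rogue wave* of order $N$ is (2) with
$$
g=\beta^Nz^{-N}(z')^{1/2}. \tag{13}
$$

Let $\mathcal M$ be the space of germs $z^{-N}(z')^{1/2}\phi(z)$, where $\phi$ is holomorphic and has no terms $z,z^3,\dots,z^{2N-1}$. Conditions (a) and (b) become
$$
\beta^N\Theta\psi\in\mathcal M,\qquad \beta^{-N}\Theta^{-1}\psi^\#\in\mathcal M .
$$
They are interchanged by $\psi\mapsto\beta^{-2N}\psi^\#$ and $\Theta\mapsto\Theta^{-1}$. By the uniqueness of $\psi$, both $|S|$ and $L$ are even under $(x,t)\mapsto(-x,-t)$. At the origin,
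$$
R=\Psi^2,\qquad \Psi=\beta^N\psi=\Psi^\#\in\mathcal M . \tag{14}
$$

### 3.1. Fundamental rogue wave

For $N=1$, write $\nu=\operatorname{Im}k_0$. Then
$$
\Psi=1-\frac{4\nu^2}{(k-k_0)(k-\bar k_0)},
$$
and so
$$
|S(0,0)|=\Big|1-\frac{4\nu^2}{|k_0-\alpha|^2}\Big|,\qquad L(0,0)=h-16\nu^2 .
$$
These are the known central values [11,12]. For $\alpha=0$ they are $2$ and $h-12$, and in that case $\gamma=3\sqrt3/2$ and $\lambda_*=3$.

### 3.2. Higher-order rogue wave

**Theorem 3.1.** *For every $\alpha>-\frac322^{1/3}$, the symmetric rogue wave satisfies*
$$
|S(0,0)|^2\sim c_0\,(2\gamma N)^{3/2},\qquad h-L(0,0)\sim\frac{4\log2}{\pi}\,(2\gamma N)
$$
*as $N\to\infty$, where*
$$
c_0=\frac{4\sqrt2}{9}\left|\frac{\Gamma(\frac14)\,\Gamma\big(\frac78+i\frac{\log2}{4\pi}\big)}{\Gamma(\frac34)\,\Gamma\big(\frac18+i\frac{\log2}{4\pi}\big)}\right|^2\approx0.137 .
$$

*Proof.* Apply Lemma 2.3 to (14). It suffices to show that every subsequential limit $f$ has $f(0)=c_0$ and $\Lambda(f)=4\log2/\pi$. Write $G_N=1-\mathcal Sf_N$ and $G_\infty=1-\mathcal Sf$.

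*Step 1: the bound (9) is attained up to a constant.* Write $\Psi=z^{-N}(z')^{1/2}\phi(z)$. Then $R/Q'=\phi^2/(2z^{2N+1})$, and (3) gives
$$
-r_1=\big(\phi(z)+\phi(-z)\big)\,\frac{\phi(z)-\phi(-z)}{2z^{2N+1}} .
$$
The last fraction is holomorphic, and $r_1(\lambda_0)\ne0$. Hence $\phi(0)\ne0$, and $|\Delta|\asymp|b|^{-N-1/2}$ near $\lambda_0$.

By (14), all zeros of $\Delta^2-1=-4r_2r_3/r_1^2$ in the upper half-plane have even order. So the solutions of $Y+Y^{-1}=2\Delta$ are locally analytic and nonzero away from $\lambda_0$. Thus $\log|Y|$ is locally harmonic and is determined up to sign. The determination $V$ that tends to $+\infty$ at $\lambda_0$ is single-valued near $\lambda_0$, hence on the whole punctured half-plane.

By (9), $\limsup|V|\le\log7<2$ at the boundary. The singularity of $V+(N+\frac12)\log|b|$ at $\lambda_0$ is removable, so
$$
\big|V+(N+\tfrac12)\log|b|\big|\le2 . \tag{15}
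$$

*Step 2: factorization of the limit.* Put $\xi=\sigma^{1/2}$. By (14), in discs whose radii tend to infinity,
$$
f_N=E_N(\sigma)^2,\qquad G_N=\Phi_N(\xi)^2,\qquad \Phi_N(0)=1,
$$
where $E_N$ and $\Phi_N$ are analytic and real on the real axis. Changing the sign of $\xi$ exchanges the two large roots of $Q=\lambda$. Therefore (8) becomes
$$
\Phi_N(\xi)^2-\Phi_N(-\xi)^2=4\xi^3f_N .
$$
In particular $G_N-2\xi^3f_N$ is analytic in $\sigma$. It is locally bounded uniformly in $N$, by (6) and the circle estimate.

Pass to entire limits $E$ and $\Phi=\Phi_e(\sigma)+\xi\Phi_o(\sigma)$. They satisfy $\Phi_e\Phi_o=\sigma E^2$ and $\Phi_e(0)=1$.

The functions $\Phi_e$ and $\Phi_o$ have no common zero. Such a zero would have to be negative, since $G_\infty\neq0$ in $\mathbb D$. It would then be a multiple zero of the continuation of $G_\infty$ from above. This is incompatible with $\operatorname{Im}G_\infty\le0$ in the upper half-plane.

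Consequently $\Phi_e=u^2$ and $\Phi_o=\sigma v^2$, where $u,v$ are real entire functions and $u(0)=1$. Define on $\mathbb D$
$$
X_\pm=u\pm i\sigma^{3/4}v,\qquad Z=X_+/X_- .
$$
Then
$$
f=u^2v^2,\qquad G_\infty=(X_+X_-)^2,\qquad Z^2+Z^{-2}=2\Big(1-\frac{8\sigma^{3/2}f}{G_\infty}\Big).
$$
In particular $X_\pm$ have no zeros in $\mathbb D$.

Passing to the limit in (10) and (15) shows that $|\log|Z||$ differs from $\frac12|\operatorname{Im}\sigma|$ by at most $1$. Also $|Z(\bar\sigma)|=1/|Z(\sigma)|$. After a choice of the sign of $v$, the function $\log|Z|+\frac12\operatorname{Im}\sigma$ is therefore bounded in $\mathbb D$.

*Step 3: a differential equation.* Let $d$ be the distance from $\sigma$ to $(-\infty,0]$. Both $\operatorname{Re}(\log Z-i\sigma/2)$ and $\operatorname{Im}\log G_\infty$ are bounded. Interior estimates for harmonic functions give
$$
(\log X_\pm)'=\pm\tfrac i4+O(d^{-1}),\qquad(\log X_\pm)''=O(d^{-2}). \tag{16}
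$$
The Wronskian $W=X_+X_-'-X_+'X_-$ equals $X_+X_-\big(-\frac i2+O(d^{-1})\big)$, and $\sigma^{1/4}W$ is entire. By (6) and the circle estimate, $\sigma^{1/4}W$ is a polynomial. It is $O(\sigma^{1/4})$ on the positive axis and nonzero for large $\sigma>0$, so it is a nonzero constant.

Hence $X_\pm$ solve
$$
X''+\frac{X'}{4\sigma}+\Xi X=0,\qquad \Xi=\frac{X_+'X_-''-X_+''X_-'}{W}.
$$
The form of $X_\pm$ shows that $\sigma\Xi$ is a real entire function. By (16), $\Xi=\frac1{16}+O(d^{-1}+d^{-2})$. The same polynomial argument gives
$$
\Xi=\frac1{16}-\frac{\eta}{2\sigma}
$$
for some real $\eta$. Inserting $X=u$ in the equation gives $u'(0)=2\eta$.

*Step 4: the constants.* The substitution $X=e^{i\sigma/4}y(\zeta)$, $\zeta=-i\sigma/2$, gives Kummer's equation with parameters $a=\frac18+i\eta$ and $\frac14$. For $X=X_+$, the function $y$ is bounded as $\zeta\to+\infty$. Since ${}_1F_1(a;\frac14;\zeta)$ grows exponentially, $y$ is a multiple of Tricomi's function $U(a,\frac14,\zeta)$.

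The connection formula [18, Eq. 13.2.42] reads
$$
U(a,\tfrac14,\zeta)=\frac{\Gamma(\frac34)}{\Gamma(a+\frac34)}\,{}_1F_1(a;\tfrac14;\zeta)+\frac{\Gamma(-\frac34)}{\Gamma(a)}\,\zeta^{3/4}\,{}_1F_1(a+\tfrac34;\tfrac74;\zeta).
$$
Since $u(0)=1$, it gives
$$
iv(0)=2^{-3/4}e^{-3\pi i/8}\,\frac{\Gamma(-\frac34)}{\Gamma(\frac34)}\,\frac{\Gamma(\frac78+i\eta)}{\Gamma(\frac18+i\eta)} . \tag{17}
$$
By the reflection formula, the last quotient has argument $\arctan(\cot\frac\pi8\tanh\pi\eta)$. As $v(0)$ is real, this argument must equal $-\pi/8$. Thus
$$
\tanh\pi\eta=-\tan^2\frac\pi8=2\sqrt2-3,\qquad\text{that is,}\qquad \eta=-\frac{\log2}{4\pi}.
$$
Now (17) yields $f(0)=v(0)^2=c_0$.

As $\sigma\downarrow0$ we have $G_\infty=1-\frac12\Lambda(f)\sigma+o(\sigma)$, and also $G_\infty=u^4+O(\sigma^{3/2})$. Therefore $\Lambda(f)=-16\eta=4\log2/\pi$. ∎

### 3.3. Size of the universal constants

**Corollary 3.2.** *The constants of Theorem 2.7 satisfy*
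$$
c_0\le c_S\le m_0:=\frac1{2\sqrt2}+\frac1{4\sqrt{2\pi}}<0.4533,\qquad \frac{4\log2}{\pi}\le c_L<2 .
$$

*Proof.* The lower bounds follow from Theorem 3.1.

Let $f\in\mathcal F$. Its Fourier transform vanishes outside $(-1,1)$. Hence $\int f\cos\sigma\,d\sigma=0$, and the $2\pi$-periodization of $f$ is constant almost everywhere. Use (4) on the positive axis. On the negative axis use (5) and $1-\cos y\le\sqrt{2y}$. This gives
$$
2\pi\sup_{\mathbb R} f\le\int_{\mathbb R}f\,(1-\cos\sigma)\,d\sigma\le\int_0^\infty\frac{1-\cos\sigma}{4\sigma^{3/2}}\,d\sigma+\frac{\pi}{\sqrt2}=2\pi m_0 .
$$
Under the constraints $0\le f\le m_0$ and (5), the functional $\Lambda$ is largest for $m_0$ times the indicator of $[-Y,0]$, where $Y^{3/2}=3\pi/(4m_0)$. Thus $c_L^3\le384m_0^2/\pi^2<8$. ∎

Since $m_0<4c_0$, at large order the centre of the symmetric wave has more than half the greatest short-wave amplitude that any parameters can produce.

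## 4. Summary and discussions

The values of the YO rogue waves up to order $N$ are a linear image of the convex set $\mathcal R_N$. The optimization over position, time and all free parameters is therefore a linear problem on that set. At large order, the short-wave height grows like $N^{3/4}$ and the long-wave depth like $N$. The carrier wavenumber enters these laws only through $\gamma=\operatorname{Im}Q(k_0)$. The bright, intermediate and dark regimes of [11] thus share one height law, and even the dark regime produces arbitrarily high peaks. The long wave always stays below $h+\lambda_*$, and no smaller bound holds at all orders.

Three questions remain open. The constants $c_S$ and $c_L$ are characterized by an extremal problem and bounded on both sides, but we have no closed form for them. The limits are taken at fixed $\alpha$, so they do not describe the crossover to NLS behaviour as $\alpha\to\infty$. Finally, the exponents match the invariance $(S,L)\mapsto(c^{3/2}S,c^2L)(cx,c^2t)$ of (1) with $c=N^{1/2}$. This suggests a YO rogue wave of infinite order on the scales $x\sim N^{-1/2}$ and $t\sim N^{-1}$, whose existence is not proved here.
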